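\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tX}{\tilde X}
\newcommand{\tl}{\tilde\ell}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{\textsc{Topological recursion for Orlov--Scherbin tau functions up to the critical point, with faces of unbounded degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
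\maketitle

\begin{abstract}
Bonzom, Chapuy, Charbonnier and Garcia-Failde proved the topological recursion (TR) for rationally weighted double Hurwitz numbers with internal faces. They assume that the face degrees are bounded, that the parameters are generic, and that the size parameter is small. We remove these three hypotheses.

For an arbitrary weight function and arbitrary infinite sequences of times, we show that absolute convergence of a single planar series makes all correlators, with boundaries of both colours, holomorphic on one common domain. There they satisfy TR in the form of a contour integral. For nonnegative parameters this reaches the critical point, which is the same in all genera.

If the weight is a rational function times an exponential, and one of the two sequences of times has a rational generating function, the integral reduces to residues at the ramification points. No genericity is needed. For bounded degrees and rational weight, the recursion persists under analytic continuation wherever the spectral curve is immersed.
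\end{abstract}

\section{Introduction}

\subsection{Context}

Orlov--Scherbin tau functions \cite{OS} depend on a weight function $G$ and on two sequences of times $\mathbf p,\mathbf q$. They generate weighted double Hurwitz numbers \cite{GH}. For polynomial $G$ they count constellations, and $p_k,q_k$ are the weights of white and black faces of degree $k$.

For $\mathbf p=0$, the topological recursion of Eynard and Orantin \cite{EO} was proved in \cite{ACEH,BDKS1} and extended in \cite{ABDKS2}. Internal faces, that is $\mathbf p\neq0$, were added by Bonzom, Chapuy, Charbonnier and Garcia-Failde \cite[Theorem 2.14]{BCCG}. They were added independently by Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite[Theorem 5.7]{BDKS2}, who also allow completed cycles. Both theorems concern finitely many nonzero times and simple ramification points, and the first is stated in an unspecified neighbourhood of $t=0$.

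Some higher ramification points can be reached by taking limits, see \cite[Section 6.3]{BBCKS} and the remarks in \cite{ABDKS1}. For the two-matrix model, it is noted in \cite{CEO} that rational potentials can be allowed. We know of no result that gives the range of validity of the recursion, or that covers arbitrary face weights analytically.

\subsection{Overview}

Theorem~\ref{thm:contour} gives TR for three arbitrary sequences of parameters, inside the domain of absolute convergence of one planar series. Theorem~\ref{thm:residue} turns it into a residue formula, and contains the two theorems quoted above. Theorems~\ref{thm:radius} and~\ref{thm:continuation} show that the range is optimal and describe what lies beyond it. We do not study the critical point itself.

The formal identities of Section~\ref{sec:formal} are a version of the functional relations of \cite{BDKS2}, which hold formally for all parameters. Their symmetric form reflects the factorisation of symplectic duality into two $x$--$y$ swaps \cite{ABDKS2}, and our integrand is essentially that of the generalised TR of \cite{ABDKS3}. We rederive what we need.

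The new step is analytic. We prove that the spectral curve has nonnegative coefficients for every $G$. This was known for hypermaps and constellations through slice decompositions \cite{AB,BCCG}. A renewal argument then produces, all the way to the critical point, an annulus that separates the white ramification points from the black ones. This plays the role of the admissibility criterion for Boltzmann maps \cite{MM}. On the annulus, the recursion amounts to splitting a Laurent series.

\subsection{Definition of the model}

A \emph{model} is a triple $\M=(G,P,Q)$ of formal series
\[
G(y)=1+\sum_{m\ge1}w_my^m,\qquad P(x)=\sum_{k\ge1}p_kx^k,\qquad Q(x)=\sum_{k\ge1}q_kx^k\neq0 ,
\]
whose coefficients are indeterminates or complex numbers. To include completed cycles, we fix a correction $\kappa\in\hbar^2\mathbb C[y][[\hbar^2]]$ and put $\hat G=Ge^{\kappa}$. The setting of \cite{BCCG} is $\kappa=0$. With Schur functions written in power sums, and $c(\Box)$ the content of a box, let
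\[
\tau=\sum_\lambda s_\lambda(\mathbf p/\hbar)\,s_\lambda(\mathbf q/\hbar)\prod_{\Box\in\lambda}\hat G(\hbar c(\Box)),\qquad
\log\tau=\sum_{g\ge0}\hbar^{2g-2}F_g .
\]
White and black boundaries are created by $\nabla_{x^\circ}=\sum_kkx^{-k-1}\partial_{p_k}$ and $\nabla_{x^\bullet}=\sum_kkx^{-k-1}\partial_{q_k}$. For a family $x_I$ of coloured variables, the \emph{correlator} is $W_g(x_I)=\prod_{i\in I}\nabla_{x_i}F_g$.

We give degree $k$ to $p_k$ and $q_k$. The model $\M_\alpha$ is obtained by multiplying both by $\alpha^k$. A series is evaluated at a numerical model by summing its homogeneous parts, that is, as a power series in $\alpha$ at $\alpha=1$. The size parameter of \cite{BCCG} is $t=\alpha^2$, up to a rescaling of the $x_i$.

\medskip\noindent{\bf Combinatorial interpretation.}
Let $\kappa=0$ and $\lambda,\mu\vdash d$. By \cite{GH}, the coefficient of $p_\lambda q_\mu/d!$ in $F_g$ counts transitive factorisations $\sigma\sigma'(i_1\,j_1)\cdots(i_n\,j_n)=1$ in $\mathfrak S_d$. Here $\sigma,\sigma'$ have types $\lambda,\mu$, we require $i_a<j_a$ and $j_1\le\dots\le j_n$, and $n-2g+2$ is the total number of parts of $\lambda$ and $\mu$. Each value that occurs $m\geq1$ times among the $j_a$ contributes a weight $w_m$. In particular $F_g$ has nonnegative coefficients in $\mathbf w,\mathbf p,\mathbf q$.

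\medskip\noindent{\bf Notation.}
We put $\psi=\log G$, $\varsigma(v)=e^{v/2}-e^{-v/2}$ and $\cS(v)=\varsigma(v)/v$. The symbol $\delta_I$ is $1$ if $I=\emptyset$ and $0$ otherwise. We write $[f]_{>0}$, $[f]_{\le0}$, and so on for the parts of a Laurent series in $z$, and $f\succeq0$ if all coefficients of $f$ are nonnegative. The ring $\Lambda$ consists of the series whose homogeneous part of each degree is a polynomial in $\mathbf w,\mathbf p,\mathbf q,z^{\pm1}$. Finally $B=\dd z_1\dd z_2/(z_1-z_2)^2$.

\section{Main results}

\subsection{Main result I: Topological recursion on a contour}

Let $h(x)=P(x)+xW_0(x^\circ)$ and $\tilde h(x)=Q(x)+xW_0(x^\bullet)$.

\begin{defn}[Spectral curve]\label{def:curve}
Let
\[
X=\gamma z^{-1}+\sum_{k\ge0}a_kz^k,\qquad \tX=\gamma z+\sum_{k\ge0}b_kz^{-k}
\]
be the unique elements of $\Lambda$ of this shape that equal $z^{-1}$ and $z$ in degree $0$ and satisfy
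\[
X\tX=G(H),\qquad\text{where } H:=h(X).
\]
We write $\ell=\log X$ and $\tl=\log\tX$.
\end{defn}

In each positive degree, the equation gives $zX+z^{-1}\tX$ in terms of lower degrees. This proves existence and uniqueness.

\begin{rem}\label{rem:source}
Let $G=\prod_c(1+u_cy)^{\pm1}$, and let $P,Q$ be polynomials. By uniqueness and \cite[Theorem 2.5]{BCCG}, our curve is the one of that paper up to a rescaling of $z$. Thus $X=z^{-1}\prod_c(A^{(c)})^{\pm1}$ and $\tX=z\prod_c(B^{(c)})^{\pm1}$, for Laurent polynomials satisfying $A^{(c)}B^{(c)}=1+u_cH$. Their coefficients are algebraic in $\alpha$.
\end{rem}

For $2g-2+|I|>0$, put $\omega_g(z_I)=W_g(x_I)\prod_i\dd x_i$, with $x_i=X(z_i)$ for white $i$ and $x_i=\tX(z_i)$ for black $i$. We call $2g-2+|I|$ the \emph{level} of this form, and denote it by $\omega_{g,n}$ if it has $n$ variables, all white. We also put $\omega_0(z^\circ)=H\dd\ell$ and $\omega_0(z^\bullet)=H\dd\tl$. The form $\omega_0(z_1,z_2)$ is $B$ for equal colours and $-B$ for different colours.

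\begin{defn}[Subcritical models]
A model with nonnegative coefficients is \emph{nondegenerate} if neither $G\circ P$ nor $G\circ Q$ is a polynomial of degree at most $1$. Its \emph{critical point} $\alpha_c$ is the radius of convergence in $\alpha$ of $\partial_{p_1}\partial_{q_1}F_0$ at $\M_\alpha$.

A complex model is \emph{subcritical} if its coefficients are bounded in modulus by those of a nondegenerate nonnegative model with $\alpha_c>1$.
\end{defn}

If $G,P,Q$ converge near $0$, then $\M_\alpha$ is subcritical for small $\alpha\neq0$. Indeed, $\M$ is dominated by a model $w_k=p_k=q_k=C^k$. This counts monotone double Hurwitz numbers, so it has $\alpha_c>0$ by \cite{GGN}.

We now define the integrand. For a $1$-form $\pi$, let $\int\pi=\hbar u\,\cS(\hbar u\partial_\ell)(\pi/\dd\ell)$. This is the Taylor expansion of the integral of $\pi$ from $\ell(z)-\hbar u/2$ to $\ell(z)+\hbar u/2$. Set
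\begin{align*}
T_K&=\sum_{g\ge0,\,m\ge1}\frac{\hbar^{2g-2+m+|K|}}{m!}\int\!\cdots\!\int\omega_g(\zeta_1^\circ,\dots,\zeta_m^\circ,z_K)-\delta_K\,uH,\\
V_I&=\frac1{\varsigma(\hbar u)}\Big(e^{T_\emptyset}\sum_{\mathcal P}\prod_{K\in\mathcal P}T_K-\delta_I\Big).
\end{align*}
The integrals act on the $\zeta_i$, and $\mathcal P$ runs over the set partitions of $I$. In the term $(g,m,K)=(0,2,\emptyset)$, the form $B$ is replaced by $\hat B=B-\dd X_1\dd X_2/(X_1-X_2)^2$. The series $\tilde V_I$ is defined in the same way from $\tX$ and black $\zeta_i$.

Throughout, $N=2g-1+|I|$. The form $[\hbar^N]V_I\dd\ell$ is a polynomial in $u$. Its constant term is $\omega_g(z^\circ,z_I)$, and its other terms involve only forms of level less than $N$. Define
\[
\bar\omega^\circ_{g,I}=-\sum_{j\ge1}\Big(-\dd\frac1{\dd H}\Big)^j[u^j\hbar^N]\,V_I\dd\ell,\qquad
\bar\omega^\bullet_{g,I}=-\sum_{j\ge1}\Big(-\dd\frac1{\dd H}\Big)^j[u^j\hbar^N]\,\tilde V_I\dd\tl,
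\]
and let $\kappa_g=[\hbar^{2g}]\cS(\hbar\partial_y)^{-1}\kappa$.

\begin{thm}[TR for arbitrary subcritical models]\label{thm:contour}
Let $\M$ be subcritical. There are radii $0<r_1<r_2$, independent of $g$ and $I$, with the following properties.

The series $X,\tX,H$ converge on the annulus $r_1<|z|<r_2$. Every form of positive level converges, and is holomorphic wherever some circle $|z|=\rho$ of the annulus has all white points inside and all black points outside. For such a circle and $N\geq1$,
\begin{equation}\label{eq:contour}
\omega_g(z_0,z_I)=\pm\frac{\dd z_0}{2\pi i}\oint_{|z|=\rho}\frac{\bar\omega^\circ_{g,I}+\bar\omega^\bullet_{g,I}-\delta_I\,\kappa_g(H)\dd H}{z-z_0},
\end{equation}
with the sign $+$ if $z_0$ is white and $-$ if $z_0$ is black. The numerator is holomorphic along the circle.
\end{thm}

For $\kappa=0$, the recursion depends on the model only through the curve. For instance, if $z_1,z_2$ are white, the numerator for $g=0$ and $I=\{1,2\}$ is
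\begin{equation}\label{eq:03}
\dd\frac{B(z,z_1)B(z,z_2)}{\dd\ell\,\dd H}+\dd\frac{B(z,z_1)B(z,z_2)}{\dd\tl\,\dd H}
=\dd\frac{\psi'(H)B(z,z_1)B(z,z_2)}{\dd\ell\,\dd\tl}.
\end{equation}
In general the numerator has a second expression $J_{g,I}$, given in \eqref{eq:J}. If $I$ is white, then $J_{g,I}$ involves only the forms $\omega_{g',n'}$ of lower level.

\subsection{Main result II: Residues at the ramification points}

\begin{thm}[TR without genericity]\label{thm:residue}
Let $\M$ be subcritical, with $Q$ rational and $P$ arbitrary. Assume that $G=G_0e^{L}$, with $G_0$ rational and $L$ a polynomial, and that $\kappa=(\cS(\hbar\partial_y)-1)L$. Then $H$ is meromorphic on $r_1<|z|\le\infty$, and $\dd\ell$ is a rational form.

Let $\cR\subset\mathbb P^1$ be the finite set of points where $X$ is meromorphic and ramified, omitting the poles of $H$ at which $X\in\{0,\infty\}$. The forms $\omega_{g,n}$ of positive level are rational, have poles only in $\cR$, and satisfy, for $I=\{1,\dots,n\}$,
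\begin{equation}\label{eq:residue}
\omega_{g,n+1}(z_0,z_I)=\sum_{b\in\cR}\Res_{z=b}\frac{\dd z_0}{z_0-z}\,\beta_b(z).
\end{equation}
The forms $\beta_b$ can be chosen as follows.
\begin{itemize}
\item[(i)] If $b$ is simple, with local involution $\sigma$, and $H$ is holomorphic at $b$ with $\dd H(b)\ne0$, then
\[
\beta_b=\frac{\omega_{g-1,n+2}(z,\sigma z,z_I)+\sum'\omega_{g_1}(z,z_{I_1})\,\omega_{g_2}(\sigma z,z_{I_2})}{(H(z)-H(\sigma z))\,\dd\ell(z)} .
\]
The sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, without the terms containing $\omega_{0,1}$.
\item[(ii)] If $\dd H$ is nonzero or has a pole at $b$, then $\beta_b=\bar\omega^\circ_{g,I}$, whatever the order of ramification.
\item[(iii)] In all cases one can take $\beta_b=J_{g,I}$.
\end{itemize}
Case (ii) applies unless $H(b)$ is a zero or a pole of $G_0$.
\end{thm}

Note that $\kappa=0$ when $\deg L\le1$. If all points of $\cR$ are as in (i), then \eqref{eq:residue} is the recursion of \cite{EO} for the curve $(\mathbb P^1,X,Y=H/X,B)$. For polynomial $P,Q$ this is the statement of \cite{BCCG,BDKS2}.

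At points where $X\neq0,\infty$, case (ii) is the generalised TR of \cite{ABDKS3}. That paper compares it with the recursion of Bouchard and Eynard \cite{BE}; we do not use the comparison.

\subsection{Main result III: The range of validity}

\begin{thm}[The critical point does not depend on the genus]\label{thm:radius}
Let $\M$ be nonnegative and nondegenerate, and let $\kappa=0$. At $\M_\alpha$, every $F_g$ and every coefficient of every correlator has radius of convergence at least $\alpha_c$. Each of the series $F_0$ and $\partial_{p_1}\partial_{q_1}F_g$, $g\ge0$, has radius exactly $\alpha_c$, unless it vanishes identically.
\end{thm}

With signed weights, the planar solution may remain regular beyond the domain of absolute convergence. Let $G$ be rational, let $\kappa=0$, and let $P,Q$ be nonzero polynomials. Let $\Sigma$ be a connected Riemann surface containing a disc $U$ of subcritical values of $\alpha$. Assume that $X,\tX,H$ continue to holomorphic maps $\Sigma\times\mathbb P^1\to\mathbb P^1$, and that $X$ and $\tX$ keep their simple poles at $0$ and $\infty$ respectively. By Remark~\ref{rem:source}, one can take the whole Riemann surface of the coefficients of the curve, with finitely many points removed.

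\begin{thm}[Analytic continuation]\label{thm:continuation}
The forms $\omega_{g,n}$ continue meromorphically to $\Sigma$. Let $s_0\in\Sigma$.

If $(X,\tX,H):\mathbb P^1\to(\mathbb P^1)^3$ is an immersion at $s_0$, they are holomorphic at $s_0$. There \eqref{eq:residue} holds, with the sum taken over all ramification points of $X$. One can use (ii) if $b\in\mathbb C^*$ and $\dd H(b)\neq0$, and (iii) if $\tX$ is unramified at $b$.

If this map is not an immersion, and the zeros and poles of $G$ in $\mathbb C$ are simple, then $\omega_{0,3}$ has a pole at $s_0$.
\end{thm}

\section{String equations and the jump relation}\label{sec:formal}

In this section $\mathbf w,\mathbf p,\mathbf q$ are indeterminates, and $\Res$ extracts the coefficient of $\dd z/z$. The substitution $x=\tX(z)$ preserves residues, and $x=X(z)$ changes their sign. Every element of $\Lambda$ has a unique expansion in powers of $\tX$. We expand in $z_i$ for white $i$ and in $1/z_i$ for black $i$. The whole construction is symmetric under $\mathbf p\leftrightarrow\mathbf q$, $z\leftrightarrow1/z$, which exchanges the colours.

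\subsection{String equations}

For $k\ge1$, let $\mathcal E_{-k}(v)$ act on $s_\lambda(\mathbf p/\hbar)$ by adding a ribbon of size $k$ in all possible ways, and let $\mathcal E_{k}(v)$ act by removing one. A ribbon of mean content $\bar c$ is weighted by $e^{v\bar c}$ times its Murnaghan--Nakayama sign. These are the operators of \cite[Section 2]{OP}. By the boson--fermion correspondence, for $k\neq0$,
\begin{equation}\label{eq:vertex}
\mathcal E_{-k}(v)=[x^k]\frac1{\varsigma(v)}\exp\Big(\sum_{j\ge1}\frac{\varsigma(jv)}{j\hbar}p_jx^j\Big)\exp\Big(\hbar\sum_{j\ge1}\varsigma(jv)x^{-j}\partial_{p_j}\Big).
\end{equation}
Let $\tilde{\mathcal E}_k$ be the same operators in the variables $\mathbf q$. For $k\geq 1$ put
\[
G^{[k]}(y)=\prod_{j=1}^k\hat G\big(y+\hbar(j-\tfrac{k+1}2)\big),\qquad G^{[-k]}=1/G^{[k]} .
\]
The contents of a ribbon are consecutive, so adding it multiplies the content product by $G^{[k]}(\hbar\bar c)$. Comparing the coefficients of $s_\lambda(\mathbf p/\hbar)s_\mu(\mathbf q/\hbar)$ gives
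\begin{equation}\label{eq:string}
\tilde{\mathcal E}_k(\hbar u)\,\tau=G^{[k]}(\partial_u)\,\mathcal E_{-k}(\hbar u)\,\tau\qquad(k\ne0).
\end{equation}

\subsection{Planar generating functions}

The computations below follow the usual pattern of dispersionless Toda theory \cite{TT}. Let $\E=\sum_kkq_k\partial_{q_k}$, $H=\sum_iH_iz^i$ and $H_+=[H]_{>0}$. Put
\[
f_+=\sum_{k\ge1}k\frac{a_k}\gamma z^{k+1},\qquad f_-=\sum_{k\ge1}k\frac{b_k}\gamma z^{-k-1},
\]
so that $X'=-\gamma z^{-2}(1-f_+)$ and $\tX'=\gamma(1-f_-)$.

\begin{lem}\label{lem:planar}
We have $H=\tilde h(\tX)$. In the variables $z_i$, the form $W_0(x_1,x_2)\dd x_1\dd x_2$ equals $B-\dd x_1\dd x_2/(x_1-x_2)^2$ for equal colours, and $-B$ for different colours. Moreover
\begin{equation}\label{eq:planar}
\partial_{p_1}\partial_{q_1}F_0=\gamma^2,\qquad \E^2F_0=\sum_{i\ge1}iH_iH_{-i},\qquad
\E(\gamma^2)=[z^0]\frac{G'(H)\,zH_+'}{(1-f_+)(1-f_-)} .
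\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:vertex}, the leading term of $\tau^{-1}\mathcal E_{-k}(\hbar u)\tau$ is $\hbar^{-1}[x^k]\int_0^{h(x)}e^{uy}\dd y$. So \eqref{eq:string} at $u=0$ gives, for $k\neq0$,
\[
[x^{-k}]\tilde h=[x^k]\int_0^{h(x)}G(y)^k\dd y=-\frac1k\Res\tX^k\dd H=\Res H\tX^k\dd\tl .
\]
For $k=0$ both ends vanish, because $\Res H\dd\tl=-\Res H\dd\ell=[x^0]h=0$. Hence $H=\tilde h(\tX)$.

For a derivation $\D$ in $\mathbf p,\mathbf q$, put $\Omega=\D H\,\dd\ell-\D\ell\,\dd H$. Since $\ell+\tl=\psi(H)$,
\begin{equation}\label{eq:Omega}
\Omega=(\D h)(X)\,\dd\ell=-(\D\tilde h)(\tX)\,\dd\tl,\qquad \D\tX\,\dd X-\D X\,\dd\tX=G'(H)\,\Omega .
\end{equation}
Take $\D=k\partial_{q_k}$. The first expression shows that $\Omega/\dd z$ has no negative powers of $z$. The second then gives $\Omega=-\dd[\tX^k]_{>0}$. In the same way, $\D=k\partial_{p_k}$ gives $\Omega=\dd[X^k]_{<0}$.

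The quotient of $1-X(z)/X(z_1)$ by $1-z_1/z$ has no negative powers of $z$. Taking logarithms,
\[
\sum_{k\geq1}\frac1k[X^k]_{<0}\,X(z_1)^{-k}=-\log(1-z_1/z).
\]
Differentiating this identity and its black analogue in $z$ and $z_1$ gives the two-point functions.

By \eqref{eq:Omega}, $\D(k\partial_{p_k}F_0)=-\Res X^k\Omega$. The case $k=1$, $\D=\partial_{q_1}$ is the first formula in \eqref{eq:planar}. For $\D=\E$ we have $\Omega=-\dd H_+$. Multiplying by $p_k$ and summing gives the second formula, since $\E F_0=\sum_kkp_k\partial_{p_k}F_0$. Finally, the last identity in \eqref{eq:Omega} reads
\[
\frac{\E\tX}{\tX'}-\frac{\E X}{X'}=\frac{z^2G'(H)H_+'}{\gamma^2(1-f_+)(1-f_-)} ,
\]
and the coefficient of $z$ on the left is $2\E\gamma/\gamma$.
\end{proof}

\subsection{The jump relation}

For a $1$-form $\pi$ that is polynomial in $u$, let $\cI_H\pi=\sum_{j\ge0}(-\dd\frac1{\dd H})^j[u^j]\pi$. Integration by parts shows that $e^{uH}(\pi-\cI_H\pi)$ is exact. Also, $\cI_H$ annihilates $e^{-uH}\dd(e^{uH}f)$ for every $f$ polynomial in $u$. Define $\cI_{\tl}$ in the same way, with $(\tl,k)$ in place of $(H,u)$. Both operators are applied order by order in $\hbar$.

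Let $\phi(u)=u/\varsigma(\hbar u)$. For $k\neq0$ put
\[
\Phi_k=X^{-k}e^{uH}\Big(V_I\dd\ell+\delta_I\frac{\phi}{k}\dd H\Big),\qquad
\tilde\Phi_k=\tX^{-k}e^{uH}\Big(\tilde V_I\dd\tl+\delta_I\frac{\phi}{k}\dd H\Big).
\]
We have $G^{[k]}(\partial_u)\circ e^{uH}=e^{uH}G(H)^k\,\cG_k$, where
\[
\cG_k=\exp\Big(\Big(\frac{\varsigma(k\hbar\partial_y)}{\varsigma(\hbar\partial_y)}(\psi+\kappa)\Big)(H+\partial_u)-k\psi(H)\Big).
\]
Each coefficient of $\cG_k$ in $\hbar$ and $\partial_u$ is a polynomial in $k$, $H$ and the $\psi^{(j)}(H)$, $j\ge1$. Moreover $\cG_0=1$. Therefore
\[
G^{[k]}(\partial_u)\Phi_k+\tilde\Phi_{-k}=\tX^ke^{uH}\Pi,\qquad
\Pi=V_I\dd\ell+\tilde V_I\dd\tl+(\cG_k-1)\Big(V_I\dd\ell+\delta_I\frac\phi k\dd H\Big),
\]
and $\Pi$ is polynomial in $k$ and $u$ at each order in $\hbar$.

\begin{prop}\label{prop:master}
We have $\cI_{\tl}(e^{uH}\Pi)=0$. In particular, $G^{[k]}(\partial_u)\Phi_k+\tilde\Phi_{-k}$ is exact for all $k\neq0$.
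\end{prop}

\begin{proof}
Apply $\prod_{i\in I}\hbar\,\dd x_i\nabla_{x_i}$ to $\tau^{-1}\mathcal E_{-k}(\hbar u)\tau$. By \eqref{eq:vertex}, Taylor's formula and Lemma~\ref{lem:planar}, the result is the coefficient of $X^k$ in $e^{uH}(V_I+\delta_I/\varsigma(\hbar u))$. After an integration by parts in the last term, this is $-\Res\Phi_k$. In the same way, $\tau^{-1}\tilde{\mathcal E}_k(\hbar u)\tau$ gives $\Res\tilde\Phi_{-k}$.

So \eqref{eq:string} says that $\Res\tX^k\,\cI_{\tl}(e^{uH}\Pi)=0$ for all $k\ne0$. Take one coefficient of $\cI_{\tl}(e^{uH}\Pi)$ in $\hbar$ and $z_I$, and write it as $e^{uH}f\,\dd\tl$ with $f\in\Lambda[u]$. Then $e^{uH}f$ does not depend on $z$, so $\dd f+uf\dd H=0$. Since $\Lambda$ is a domain and $\dd H\neq0$, the top coefficient in $u$ shows that $f=0$.
\end{proof}

We draw two consequences. First, setting $u=0$ gives, for $N\ge1$,
\begin{equation}\label{eq:J}
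\omega_g(z^\circ,z_I)+\omega_g(z^\bullet,z_I)=J_{g,I}:=-[\hbar^N]\,\cI_{\tl}\Big((\cG_k-1)\Big(V_I\dd\ell+\delta_I\frac\phi k\dd H\Big)\Big)\Big|_{u=0}.
\end{equation}
At order $\hbar^0$, the operator $\cG_k-1$ annihilates constants in $u$. So $J_{g,I}$ involves only forms of level less than $N$.

The form $J_{g,I}$ is exact. To see this, put $\bar\psi=\cS(\hbar\partial_y)^{-1}(\psi+\kappa)$ and $\cG'=\partial_k\cG_k|_{k=0}=\bar\psi(H+\partial_u)-\psi(H)$. Only the term in $k^0$ of \eqref{eq:J} is not visibly a differential. It comes from
\[
\delta_I(\cG'\phi)(0)\,\dd H=\delta_I\hbar^{-1}\big(\cS(\hbar\partial_y)^{-2}(\psi+\kappa)-\psi\big)(H)\,\dd H,
\]
whose coefficients are differentials of polynomials in $H$ and the $\psi^{(j)}(H)$, $j\geq1$.

Second, Proposition~\ref{prop:master} shows that $e^{uH}\Pi|_{k=0}=\dd(e^{uH}f)$ with $f$ polynomial in $u$. So $\cI_H\Pi|_{k=0}=0$, as soon as one can divide by $\dd H$. Now $\cI_H(a(u)F(H)\dd H)=(a(-\partial_y)F)(H)\dd H$ for all $a$ and $F$. By Taylor's formula,
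\[
\cI_H(\cG'\phi\,\dd H)=\big(\phi(0)\bar\psi-\phi(\partial_y)\psi\big)(H)\dd H=\hbar^{-1}\big(\cS(\hbar\partial_y)^{-1}\kappa\big)(H)\dd H .
\]
We obtain the \emph{jump relation}
\begin{equation}\label{eq:jump}
\cI_H\big(V_I\dd\ell+\tilde V_I\dd\tl\big)=-\delta_I\hbar^{-1}\big(\cS(\hbar\partial_y)^{-1}\kappa\big)(H)\,\dd H .
\end{equation}
Together with \eqref{eq:J}, it says that $J_{g,I}=\bar\omega^\circ_{g,I}+\bar\omega^\bullet_{g,I}-\delta_I\kappa_g(H)\dd H$.

\section{Positivity of the spectral curve and the separating annulus}\label{sec:annulus}

The curve does not depend on $\kappa$, so we take $\kappa=0$ in this section.

\subsection{Positivity}

Let $\tau(s)$ be the tau function with weight $G(s+\cdot)$. It satisfies the Toda equation \cite{OS,Ta}
\[
\hbar^2\partial_{p_1}\partial_{q_1}\log\tau(s)=G(s)\,\tau(s+\hbar)\,\tau(s-\hbar)/\tau(s)^2 .
\]
At $s=0$ this reads
\begin{equation}\label{eq:toda}
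\sum_{g\ge0}\hbar^{2g}\partial_{p_1}\partial_{q_1}F_g=\exp\Big(\sum_{g\ge0,\,j\ge1}\frac{2\hbar^{2g+2j-2}}{(2j)!}\,\partial_s^{2j}F_g\big|_{s=0}\Big).
\end{equation}
The exponent is $\succeq0$ by the combinatorial interpretation, in which unused values now get the weight $G(s)$.

Write $G(\tilde h(x))/x=\sum_jc_jx^j$ and $G(h(x))/x=\sum_j\tilde c_jx^j$. Then $c_j\succeq[x^{j+1}]G(Q(x))\succeq 0$, and similarly for $\tilde c_j$.

\begin{lem}\label{lem:positive}
The series $\log\gamma$, $X$, $\tX$, $H$, $f_\pm$ and $H_i/\gamma$, $i\ne0$, are all $\succeq0$.
\end{lem}

\begin{proof}
For $\log\gamma$, use \eqref{eq:toda} and \eqref{eq:planar}. We have $X=\sum_jc_j\tX^j$, and negative powers of $\tX$ contain only negative powers of $z$. The same holds with the colours exchanged. Hence, for $k\geq0$,
\begin{equation}\label{eq:ab}
a_k=[z^k]\sum_{j\ge0}c_j\tX^j,\qquad b_k=[z^{-k}]\sum_{j\ge0}\tilde c_jX^j .
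\end{equation}
For $j\ge0$, the series $c_j,\tilde c_j$ vanish in degree $0$. By induction on the degree, $X,\tX\succeq0$. Then $H=[P(X)]_{\le0}+[Q(\tX)]_{>0}\succeq0$.

For $k\ge1$, every term of $[z^k]\tX^j$ and of $[z^{-k}]X^j$ contains a factor $\gamma$. This gives the remaining claims.
\end{proof}

\subsection{The annulus}

\begin{prop}\label{prop:annulus}
Let $\M$ be subcritical. There are $\lambda>1$ and $0<r_1<r_2$ such that the following holds for $\M_\alpha$, $|\alpha|<\lambda$.
\begin{itemize}
\item The series $X,\tX,H,Q(\tX)$ converge normally on $r_1<|z|<r_2$, and $H$ takes its values in the open disc of convergence of $G$.
\item On $|z|<r_2$, the function $X$ is unramified, and holomorphic except for a simple pole at $0$.
\item On $r_1<|z|\le\infty$, the function $\tX$ is injective, and holomorphic except for a simple pole at $\infty$.
\end{itemize}
Moreover $H$ is not constant at $\alpha=1$.
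\end{prop}

\begin{proof}
Let $\M^+$ be a majorant as in the definition, and let $1<\theta<\alpha_c(\M^+)$. In Steps 1 and 2 we evaluate nonnegative series at $\M^+_\theta$, with values in $[0,\infty]$. We know that $\gamma$ and $\E(\gamma^2)$ are finite.

\emph{Step 1: there is $r>0$ with $f_+(r)\le1$ and $f_-(r)\le1$.}
Write $(1-f_+)^{-1}=\sum_n\mu_nz^n$ and $(1-f_-)^{-1}=\sum_n\nu_nz^{-n}$. These are renewal sequences, so $\mu_{n+n'}\ge\mu_n\mu_{n'}$ and $\nu_{n+n'}\ge\nu_n\nu_{n'}$.

By nondegeneracy, there are $m,j,k$ with $w_m,q_j,p_k>0$ and $mj,mk\ge2$. By \eqref{eq:ab}, $z^{mj}$ occurs in $f_+$ and $z^{-mk}$ occurs in $f_-$. Also $z^{mj}$ occurs in $G'(H)zH_+'$. So \eqref{eq:planar} gives $\sum_n\mu_n\nu_{n+mj}<\infty$. Now
\[
\mu_{n+mj(k-1)}\,\nu_{n+mjk}\ge\mu_n\nu_n\cdot\mu_{mj(k-1)}\,\nu_{mjk},
\]
and the last two factors are positive. Hence $\sum_n\mu_n\nu_n<\infty$.

Since $\mu_{in}\nu_{in}\ge(\mu_n\nu_n)^i$, it follows that $\mu_n\nu_n<1$ for all $n\ge1$. Thus $\mu_n^{n'}\nu_{n'}^{n}\le\mu_{nn'}\nu_{nn'}<1$ for all $n,n'\ge1$. So $r=\sup_{n\geq1}\nu_n^{1/n}$ lies in $(0,\infty)$, and satisfies $\mu_nr^n\le1$ and $\nu_nr^{-n}\le1$.

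For $0<\rho<r$ we get $\sum_if_+(\rho)^i<\infty$, hence $f_+(\rho)<1$. Likewise $f_-(\rho)<1$ for $\rho>r$. Letting $\rho\to r$ proves the claim.

\emph{Step 2: finiteness at $z=r$.}
We first show that $a_0$ and $b_0$ are finite. By \eqref{eq:ab}, for $j\geq1$ we have $a_1\ge jc_j\gamma b_0^{j-1}$ and $b_0\ge\tilde c_ja_0^j$. If $\deg G\circ Q\ge3$, then $c_j>0$ for some $j\ge2$. So $b_0$ is finite, because $a_1$ is. Some $\tilde c_j$ with $j\geq1$ is positive, so $a_0$ is finite too. The case $\deg G\circ P\ge3$ is symmetric.

If both degrees are $2$, then $a_0=w_1q_1+c_1b_0$ and $b_0=w_1p_1+\tilde c_1a_0$. The formal solution is a geometric series of ratio $c_1\tilde c_1=\mu_2\nu_2<1$, so it is finite.

By Step 1, $X(r)\le2\gamma/r+a_0$ and $\tX(r)\le2\gamma r+b_0$. Hence $G(H(r))=X(r)\tX(r)$ is finite, and so is $H(r)$.

Decrease $\theta$ slightly, so that $f_\pm(r)<1$. Consider the random walk $(S_k)$ whose steps have generating function $\tX(rz)/\tX(r)$. Its drift is $\gamma r(1-f_-(r))/\tX(r)>0$, so $\Pr(S_k>0)\to1$. Since $H_+(r)=\sum_kq_k\tX(r)^k\Pr(S_k>0)$ is finite, so is $Q(\tX(r))$.

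\emph{Step 3: complex parameters.}
In each monomial of $zX$, $\tX/z$, $H$, $f_\pm$ and $Q(\tX)$, the exponent of $z$ is the degree in $\mathbf q$ minus the degree in $\mathbf p$. This follows from Definition~\ref{def:curve} by induction.

Put $\lambda=\theta^{1/3}$, $r_1=r/\lambda$ and $r_2=\lambda r$. For $|\alpha|<\lambda$ and $r_1<|z|<r_2$, a monomial of degree $n$ at $(\M_\alpha,z)$ is bounded by $\lambda^{-n}$ times its value at $(\M^+_\theta,r)$. This gives normal convergence. It also gives $|H|\leq H^+/\lambda$, where $H^+>0$ is the value of $H(r)$ in Step 2, at which the majorant of $G$ converges.

The series $\log\gamma$ converges absolutely, so $\gamma\ne0$. The sum of the moduli of the terms of $f_+$ is less than $1$ for $|z|<r_2$, and the same holds for $f_-$ when $|z|>r_1$. Applied to the difference quotients of $X$ and $\tX$, this shows that they are injective on these discs.

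Finally, $H-Q(\tX)$ has only negative powers of $z$. If $H$ were constant, $Q$ would extend holomorphically to the exterior of the Jordan curve $\tX(\{|z|=r\})$, including $\infty$. This curve lies in the disc of convergence of $Q$, so $Q$ would be zero by Liouville's theorem.
\end{proof}

\section{Proof of topological recursion}

\subsection{A local lemma}

The zeros of $G(H)$ may lie in the annulus, and $J_{g,I}$ has apparent poles there. The next lemma removes them. A similar use of a vanishing content factor appears in the proofs of the projection property in \cite{BDKS1,BDKS2}.

Let $b$ be a point near which $H$ is holomorphic, $X$ and $\tX$ are meromorphic, and $X\tX=G(H)$, with $G$ meromorphic at $y_0=H(b)$. Suppose that $X$ is unramified at $b$. It then has at most a simple zero or pole. So there is a sign $\eps$ such that $\tX^\eps$ is holomorphic at $b$ and $G^\eps$ is holomorphic at $y_0$.

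\begin{lem}\label{lem:local}
In this situation the following holds.
\begin{itemize}
\item[(a)] Let $V_I$ be built from $H\dd\ell$ and from any forms holomorphic at $b$. Then $V_I\dd\ell$ is holomorphic at $b$, and $\Res_{b}G^{[k]}(\partial_u)\Phi_k=0$ whenever $\eps k\ge1$.
\item[(b)] Suppose that $\tX$ is also unramified at $b$, and that the forms other than $H\dd\ell$ entering $J_{g,I}$ are holomorphic at $b$. Then $J_{g,I}$ is holomorphic at $b$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The vector field $\partial_\ell$ is holomorphic at $b$, and it vanishes there if $\dd\ell$ has a (simple) pole. In that case every $T_K$ vanishes at $b$. This gives the first claim.

Put $x=X^\eps$ and $n=\eps k$. The operator $G^{[k]}(H+\partial_u)$ has holomorphic coefficients. If $x(b)\ne0$, then $X^{-k}=x^{-n}$ is holomorphic, and there is no residue.

Suppose $x(b)=0$. Then $x$ is a local coordinate and $G^\eps(y_0)=0$. Undoing the integration by parts in $\Phi_k$, we find
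\[
\Res_b\Phi_k=\eps\,e^{uy_0}\,[x^n]\frac{e^{u(H-y_0)+T_\emptyset}\sum_{\mathcal P}\prod_KT_K}{\varsigma(\hbar u)} .
\]
The form $(H-y_0)\dd\ell$ is holomorphic. So the numerator is made of integrals of holomorphic forms from $x_-=xe^{-\hbar u/2}$ to $x_+=xe^{\hbar u/2}$. It is therefore a power series in $x_+,x_-$ over $\mathbb C((\hbar))$, and it is constant on $x_+=x_-$.

Its nonconstant part is thus divisible by $x_+-x_-=x\varsigma(\hbar u)$. Hence $\Res_b\Phi_k$ is a linear combination of the functions $e^{u(y_0+\hbar j)}$ with $j\in\{\frac{1-n}2,\dots,\frac{n-1}2\}$. The operator $G^{[k]}(\partial_u)$ multiplies such a function by $G^{[k]}(y_0+\hbar j)$. This product contains the factor $\hat G^\eps(y_0)=0$.

(b) Replace all forms of level at least $N$ by zero; this does not change $J_{g,I}$. Then by \eqref{eq:J}, $\tX^kJ_{g,I}$ differs from $-[\hbar^N]G^{[k]}(\partial_u)\Phi_k|_{u=0}$ by an exact form. By (a), $\Res_b\tX^{\eps n}J_{g,I}=0$ for $n\ge1$. This also holds for $n=0$, because $J_{g,I}$ is exact. Since $\tX^\eps-\tX^\eps(b)$ is a local coordinate, $J_{g,I}$ has no pole.
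\end{proof}

\subsection{Proof of Theorem~\ref{thm:contour}}

We show by induction on the level that each form is the expansion of a form that is jointly holomorphic in $|\alpha|<\lambda$ and in its variables, on the domain described in the theorem.

Assume this below level $N$. Consider the region where $|\alpha|<\lambda$, $r_1<|z|<r_2$, the white $z_i$ satisfy $|z_i|<|z|$, and the black ones satisfy $|z_i|>|z|$. By Proposition~\ref{prop:annulus}, formula \eqref{eq:J} defines a meromorphic form $J_{g,I}$ on this region, with poles at most on $X\tX=0$. At $\alpha=0$ we have $X\tX=1$, so its expansion is the formal $J_{g,I}$.

By Lemma~\ref{lem:local}(b), $J_{g,I}$ is holomorphic in $z$ for fixed $\alpha$ and $z_I$. Cauchy's formula on small circles avoiding the zeros of $X\tX$ shows that it is jointly holomorphic.

In \eqref{eq:J}, the series $\omega_g(z^\circ,z_I)/\dd z$ has only nonnegative powers of $z$, and $\omega_g(z^\bullet,z_I)/\dd z$ has only powers at most $-2$. They are therefore the expansions of the two halves of the Laurent series of $J_{g,I}$. These halves are the Cauchy integrals
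\[
\pm\frac{\dd z_0}{2\pi i}\oint_{|z|=\rho}\frac{J_{g,I}}{z-z_0},
\]
which are holomorphic on the required domain. This completes the induction.

Proposition~\ref{prop:master} is now an identity between meromorphic forms for $|\alpha|<\lambda$. At $\alpha=1$ the function $H$ is not constant, so \eqref{eq:jump} holds. Thus $J_{g,I}$ is the numerator in \eqref{eq:contour}.\qed

\subsection{Proof of Theorem~\ref{thm:residue}}

Let $\mathbb O=\{r_1<|z|\le\infty\}$. The function $H-Q(\tX)$ is holomorphic on $\mathbb O$, so $H$ is meromorphic there. Hence $X=G(H)/\tX$ is meromorphic on $\mathbb O$ away from the poles of $H$. The form $\dd\ell=\psi'(H)\dd H-\dd\tl$ is meromorphic on $\mathbb O$, and therefore rational. The points of $\cR$ are among its zeros and poles, and they lie in $\mathbb O$.

Suppose that $b\in\mathbb O$, $\dd H(b)=0$ and $G_0(H(b))\ne0,\infty$. Then $\dd\ell+\dd\tl$ vanishes at $b$, so $X$ is unramified there because $\tX$ is. This proves the last sentence of the theorem.

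We argue by induction on the level. Fix white points $z_I$ with $|z_i|<r_1$. By Theorem~\ref{thm:contour}, the forms other than $H\dd\tl$ entering $\tilde V_I$ are holomorphic on $\mathbb O$. By induction, $J_{g,I}$ is meromorphic on $\mathbb O$. So
\[
\omega(z):=\omega_g(z^\circ,z_I)=J_{g,I}-\omega_g(z^\bullet,z_I)
\]
is rational in $z$. Its poles lie in $\mathbb O$, where it has the same polar parts as $J_{g,I}$. The identities of Section~\ref{sec:formal} continue to $\mathbb O$.

\medskip\noindent\emph{Step 1: points $b\in\mathbb O$ where $H$ is finite.}
If $b\notin\cR$, then $\omega$ is holomorphic at $b$ by Lemma~\ref{lem:local}(b).

By Lemma~\ref{lem:local}(a) with the colours exchanged, $\tilde V_I\dd\tl$ is holomorphic at $b$. If $\dd H(b)\ne0$, then so is $\cI_H(\tilde V_I\dd\tl)$. In that case \eqref{eq:jump} shows that $\omega-\bar\omega^\circ_{g,I}$ is holomorphic at $b$.

\medskip\noindent\emph{Step 2: poles of $H$.}
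We use the degree count of \cite[Section 3]{ABDKS3}. Put
\[
\cW=V_I+\delta_I\Big(\frac1{\varsigma(\hbar u)}-\frac1{\hbar u}\Big)=\frac1{\hbar u}\Big(e^{T'_\emptyset}\sum_{\mathcal P}\prod_KT_K-\delta_I\Big),
\]
where $T'_\emptyset=T_\emptyset-\log\cS(\hbar u)$. Integrating directly shows that $T'_\emptyset$ is obtained from $T_\emptyset$ by using $B-\dd\ell_1\dd\ell_2/(\ell_1-\ell_2)^2$ in place of $\hat B$. Define $\tilde\cW$ likewise.

Since $\dd\ell+\dd\tl=\psi'(H)\dd H$, and by our choice of $\kappa$, the relation \eqref{eq:jump} becomes
\begin{equation}\label{eq:jumpW}
\cI_H\big(\cW\dd\ell+\tilde\cW\dd\tl\big)=\delta_I\hbar^{-1}\big((1-\cS(\hbar\partial_y)^{-1})\log G_0\big)(H)\,\dd H .
\end{equation}
Let $b\in\mathbb O$ be a pole of $H$ of order $s\geq1$. The coefficients of the right side are $O(H^{-2})\dd H$, hence holomorphic at $b$.

Let $\zeta$ be a local coordinate at $b$. Give weight $1$ to $\zeta$, weight $0$ to $\dd\zeta/\zeta$ and weight $s$ to $u$. The weight of a series is the least weight of its terms. Then $uH$ has weight $0$, and $\cI_H$ does not lower weights.

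Suppose $b\notin\cR$. Then $\dd\ell$ does not vanish at $b$, so its weight $\rho$ is at most $1$. The operator $u\partial_\ell$ raises weights by at least $s-\rho\ge0$. Each term of $T_K$ or $T'_\emptyset$ is obtained by applying at least one such operator to one of the following:
\begin{itemize}
\item the function $uH$;
\item a holomorphic function of $\zeta_1,\dots,\zeta_m$;
\item the function $\log\frac{\zeta_1-\zeta_2}{\ell_1-\ell_2}$, in which case the result is a polynomial without constant term in the quantities $u^i\partial_\ell^{i+1}\zeta/\partial_\ell\zeta$, $i\geq1$.
\end{itemize}
So each term of lower level has weight at least $s-\rho$.

Consequently $[\hbar^N]\cW\dd\ell-\omega$ has weight at least $0$, and it is divisible by $u$. Its image under $\cI_H$ is exact and has at most a simple pole, so it is holomorphic.

The same count applies to $\tilde\cW\dd\tl$ at every pole of $H$ in $\mathbb O$, because $\dd\tl$ does not vanish on $\mathbb O$. By \eqref{eq:jumpW}, $[\hbar^N]\cI_H(\cW\dd\ell)$ is therefore holomorphic at all these poles.

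If $b\notin\cR$, we conclude that $\omega$ is holomorphic at $b$. If $b\in\cR$, then $\dd\ell$ is holomorphic at $b$, and so is $\cI_H((\cW-V_I)\dd\ell)$. Hence $\omega-\bar\omega^\circ_{g,I}$ is holomorphic at $b$.

\medskip\noindent\emph{Step 3: end of the induction.}
The form $\omega$ has poles only in $\cR$, of orders bounded independently of $z_I$. So it lies in a fixed finite-dimensional space of rational forms. By symmetry, $\omega_{g,n+1}$ lies in a tensor power of that space, and is rational. The residue theorem gives \eqref{eq:residue} with $\beta_b=\omega$. Only polar parts matter, so (ii) and (iii) follow.

\medskip\noindent\emph{Step 4: simple ramification points.}
Let $b$ be as in (i). Apply Lemma~\ref{lem:local}(a) and Proposition~\ref{prop:master}, both with the colours exchanged. They give a sign $\eps$ such that $x=X^\eps$ is holomorphic at $b$ and $\Res_b\Phi_{-\eps a}=0$ for all $a\geq1$. In other words,
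\[
\Res_b\,x^ae^{uH}V_I\dd\ell=0
\]
for $a\geq1$. This also holds for $a=0$, since $\cI_H(V_I\dd\ell)$ is holomorphic at $b$.

Call a form \emph{regular} if it is a holomorphic function of $x$ times $\dd x$. We have shown that $\pi+\sigma^*\pi$ is regular for every coefficient $\pi$ of $e^{uH}V_I\dd\ell$. The coefficient of $u^0$ shows that $\omega+\sigma^*\omega$ is regular.

The coefficient of $u\hbar^N$ is $\cQ(z,z)/(2\dd\ell)$, where
\[
\cQ(z,z')=\omega_{g-1,n+2}(z,z',z_I)+\sum\omega_{g_1}(z,z_{I_1})\,\omega_{g_2}(z',z_{I_2}).
\]
Here the terms with $\omega_{0,1}$ are included, and $\hat B$ replaces $B$ on the diagonal. So $(\cQ(z,z)+\cQ(\sigma z,\sigma z))/\dd\ell$ is regular.

The sum of $\cQ(z',z'')/\dd\ell$ over $z',z''\in\{z,\sigma z\}$ is regular as well. This follows from the statement for $u^0$, and from the fact that $\hat B(z,z')+B(z,\sigma z')$ is holomorphic near $(b,b)$. Hence $\cQ(z,\sigma z)/\dd\ell$ is regular.

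Regular forms vanish at $b$, and $H(z)-H(\sigma z)$ has a simple zero there. Therefore
\[
\beta_b-\omega=\frac{\cQ(z,\sigma z)/\dd\ell-H(z)\,(\omega+\sigma^*\omega)}{H(z)-H(\sigma z)}
\]
is holomorphic at $b$, which proves (i).\qed

\section{Proofs for the range of validity}

\subsection{Proof of Theorem~\ref{thm:radius}}

For $0<\alpha<\alpha_c$, the model $\M_\alpha$ is subcritical. So the forms $\omega_g(z_I)$ are holomorphic in $|\alpha|<\alpha_c$, for white $z_i$ near $0$ and black $z_i$ near $\infty$. Since $\gamma\ne0$, we can invert $X$ near $0$ and $\tX$ near $\infty$. This gives the lower bound for the correlators.

The lower bound for $F_g$, $g\geq1$, follows from $\E F_g=\Res Q(\tX)\,\omega_g(z^\bullet)$. For $F_0$ it follows from $\E^2F_0=\Res H\dd H_+$. Both residues are integrals over a circle of the annulus.

Conversely, $\E^2F_0/\gamma^2\succeq0$ by \eqref{eq:planar} and Lemma~\ref{lem:positive}, and $\partial_{p_1}\partial_{q_1}F_g/\gamma^2\succeq0$ by \eqref{eq:toda}. If one of these quotients is nonzero at $\M_\alpha$, its numerator dominates $C\alpha^j\gamma^2$ for some $C>0$ and some $j$. Its radius of convergence is then at most that of $\gamma^2$, which is $\alpha_c$.\qed

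\subsection{Proof of Theorem~\ref{thm:continuation}}

Let $\mathbb K$ be the field of meromorphic functions on $\Sigma$, so that $X,\tX,H\in\mathbb K(z)$. Taking the sum of the polar parts of $J_{g,I}$ at the ramification points of $X$ is an operation defined over $\mathbb K$. By induction, it continues $\omega=\omega_{g,n+1}(z,z_I)$ meromorphically to $\Sigma$.

Over $U$, and away from $z=0$ and $z=z_i$, the following two statements hold.
\begin{itemize}
\item The form $\omega-J_{g,I}$ has poles only at ramification points of $\tX$.
\item The form $\omega-\bar\omega^\circ_{g,I}$ has poles in $\mathbb C^*$ only at zeros of $\dd H$.
\end{itemize}
On $\mathbb O$ they were shown in the proof of Theorem~\ref{thm:residue}. On $0<|z|<r_2$ they follow from Lemma~\ref{lem:local}. They are divisibility statements in $\mathbb K(z_I)[z]$, so they hold over $\mathbb K$.

Suppose that the curve is immersed at $s_0$. At each ramification point $b$ of $X$, either $\tX$ is unramified, or $b\in\mathbb C^*$ and $\dd H(b)\ne0$. Choose $\beta_b$ accordingly, and a small circle $C_b$ around $b$. For $s$ near $s_0$, and $z_0,z_I$ outside these circles, the two statements give
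\[
\omega_{g,n+1}(z_0,z_I)=\sum_b\frac1{2\pi i}\oint_{C_b}\frac{\dd z_0}{z_0-z}\,\beta_b .
\]
By induction the integrands are holomorphic at $s_0$. This proves the first part.

Now suppose that $X,\tX,H$ are all ramified at some point $b$ for $s=s_0$. Necessarily $b\in\mathbb C^*$. By Remark~\ref{rem:source} and continuation, the zeros of $X$ or $\tX$ in $\mathbb C^*$ are zeros of $G(H)$, and their poles are poles of $G(H)$. Put
\[
(\xi,\eta,\chi)=\begin{cases}(\ell,\,H,\,1)&\text{if }G(H(b))\ne0,\infty,\\
(X^\eps,\,\tX^\eps,\,\eps(G^\eps)'(H))&\text{if }G^\eps(H(b))=0,\ \eps=\pm1.\end{cases}
\]
These functions are holomorphic near $(s_0,b)$. At that point $\xi'=\eta'=0$, and $\chi\ne0$ because the zeros and poles of $G$ are simple.

Over $U$, the functions $X$ and $\tX$ have no common ramification point. The same is then true for generic $s$, and for such $s$ the derivatives $\xi'$ and $\eta'$ have no common zero near $b$. By \eqref{eq:03}, the polar parts of $\omega_{0,3}$ near $b$ are those of $\dd(\chi B(z,z_1)B(z,z_2)/(\dd\xi\,\dd\eta))$ at the zeros of $\xi'$.

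Let $f$ be holomorphic near $b$. Integrate $\omega_{0,3}(z,z_1,z_2)$ against $z_1z_2\int_b^z(f/\chi)\dd z$, on nested circles around $b$ with $z$ innermost. Up to a nonzero constant factor, the result is
\[
L_s(f)=\sum_{\xi'=0}\Res\frac{f\,\dd z}{\xi'\eta'} .
\]
If $\omega_{0,3}$ were holomorphic at $s_0$, then $L_s(f_s)$ would tend to $0$ whenever $f_s\to0$ uniformly as $s\to s_0$. Take
\[
f_s=\frac{\eta'_s\,\xi'_{s_0}-\xi'_s\,\eta'_{s_0}}{z-b}.
\]
This function is holomorphic and tends to $0$. However,
\[
L_s(f_s)=\frac1{2\pi i}\oint\frac{\xi'_{s_0}\,\dd z}{(z-b)\,\xi'_s}\longrightarrow1 ,
\]
which is a contradiction.\qed

\end{document}
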